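# Squared Distances for Approximate Condorcet Winners in Spatial Voting

Claude

*Autonomous unpublished manuscript*

*Manuscript: December 2026*

**Abstract.** When voters and proposals are points in $\mathbb R^d$, there is usually no proposal that survives every majority vote. Aronov, de Berg, Gudmundsson, and Horton therefore introduced *$\beta$-plurality points*, which survive provided that voters only switch to a challenger that shrinks their distance below a $\beta$ fraction of its current value. They showed that in the plane, the best factor that can always be achieved is $\sqrt3/2\approx0.866$, and they left the problem open for all $d\ge3$. The best lower bound we know of is $\max\{1/\sqrt d,\ 0.557\}$, and Filtser and Filtser conjectured that the answer is always $\sqrt3/2$.

We settle the problem for $d=3$ and $d=4$, where the answer is indeed $\sqrt3/2$. For $d\ge5$ we do not reach the conjectured value, but we raise the lower bound from $0.557$ to $\sqrt{2/3}\approx0.816$. Our proofs use a property of means that has an analogue for the Squared Kemeny rule: a minimizer of squared distances gives each group an influence proportional to its weight. We also show how to attain our bounds, up to any fixed loss, in time polynomial in both the number of voters and the dimension.

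## 1 Introduction

Suppose a town council must decide how much to spend on schools, roads, and parks. Each member has an ideal budget, which is a point in $\mathbb R^3$, and prefers proposals closer to it. The council would like a *Condorcet winner*, that is, a budget that no majority wants to replace. With one issue, the median has this property (Black, 1948). With several issues, such a point exists only under restrictive symmetry conditions (Plott, 1967).

However, members may be unwilling to reopen a decision for a small gain. Suppose that a voter at $v$ abandons the current proposal $p$ for a challenger $q$ only if
$$\|v-q\|<\beta\,\|v-p\|,$$
where $\beta\le1$. Following Aronov et al. (2021), we call $p$ a *$\beta$-plurality point* if no challenger attracts a majority in this sense. Let $\beta_d^*$ be the supremum of all $\beta$ for which every electorate in $\mathbb R^d$ has such a point. How large is $\beta_d^*$?

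Aronov et al. proved that $\beta_2^*=\sqrt3/2$ and that $1/\sqrt d\le\beta_d^*\le\sqrt3/2$ for $d\ge3$, and they left the gap as an open problem. Filtser and Filtser (2024) obtained the dimension-free bound $\beta_d^*\ge0.557$ and conjectured that the upper bound is tight. To our knowledge, these are the best existing bounds. Thus, even for our council, the answer was only known to lie between $0.577$ and $0.867$.

Our approach to this problem has a parallel in rank aggregation. Lederer, Peters, and Wąs (2024) study the Squared Kemeny rule, which minimizes squared distances to the input rankings. They show that it is proportional rather than majoritarian. Given two inputs, it divides the distance between them according to their weights. In general, its distance to an input of weight $\tau$ is at most $\sqrt{(1-\tau)/\tau}$ times the diameter of the space.

A proportional rule may seem an unlikely tool for a question about majorities, and the mean of the voters is in fact a poor plurality point. We will instead *average the majorities*. Each majority is represented by a ball containing it, and we select a weighted mean of the centers of these balls. Proportionality then prevents a heavy group of balls from lying far to one side of the selected point. On the other hand, since each ball contains most voters, some voter lies in most balls, and those balls do lie to one side. Our bounds come from comparing these two facts.

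### Three and Four Issues

Our first result determines $\beta_3^*$ and $\beta_4^*$.

**Theorem 4.1.** *For $d\le4$, every profile in $\mathbb R^d$ has a $\frac{\sqrt3}{2}$-plurality point. Hence $\beta_3^*=\beta_4^*=\frac{\sqrt3}{2}$.*

The proof reduces a hypothetical counterexample to at most five balls and sorts these into three groups. Seen from the selected point, the means of the three groups must go around a full circle. We show that the angles between them add up to less than $360^\circ$.

### A Guarantee for Every Dimension

What can be said when there are many issues? Here we fall short of the conjecture, but we come within 6% of it.

**Theorem 5.1.** *For every $d$, every profile in $\mathbb R^d$ has a $\sqrt{2/3}$-plurality point.*

Some of our steps have classical precedents. Minimizing the largest relative distance to a family of balls is the standard device in proofs of Kirszbraun's (1934) extension theorem. Combined only with the fact that two majorities intersect, it yields the factor $1/\sqrt2$. Minsker (2015) uses a balance of unit vectors to show that the geometric median is close to every ball that contains a supermajority. His guarantee degenerates as the size of the supermajority approaches one half, which is the case we need.

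### Computation

Aronov et al. give an algorithm for finding near-optimal plurality points, with running time exponential in $d$. In Section 6, we show that it suffices to test challengers that are means of a constant number of voters. This gives an algorithm that is polynomial in $d$ for every fixed accuracy.

## 2 The Model

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, $B(c,r)$ for the closed ball with center $c$ and radius $r\ge0$, and $[m]=\{1,\dots,m\}$. The angle between non-zero vectors $a$ and $b$ is $\angle(a,b)\in[0^\circ,180^\circ]$. Angles satisfy the triangle inequality.

A *profile* is a finitely supported function $R\colon\mathbb R^d\to[0,1]$ whose values sum to $1$. The points in its support are the *voters*, and $R(S)$ is the total weight of the voters in a set $S$. For $\beta\in(0,1]$, a point $q$ *$\beta$-beats* a point $p$ if
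$$R\big(\{v:\|v-q\|<\beta\|v-p\|\}\big)>\tfrac12 .$$
A *$\beta$-plurality point* is a point that is not $\beta$-beaten by any $q\in\mathbb R^d$.

This is the convention of Filtser and Filtser. Aronov et al. let voters with $\|v-q\|=\beta\|v-p\|$ abstain. A $\beta$-plurality point in their sense is one in ours, and a $\beta$-plurality point in our sense is a $\beta'$-plurality point in theirs for all $\beta'<\beta$. Hence both conventions give the same $\beta_d^*$.

For completeness, we recall the upper bound. It uses equal weights, so our results also hold for unweighted voters.

**Proposition 2.1** (Aronov et al., 2021). *For $d\ge2$, we have $\beta_d^*\le\sqrt3/2$.*

*Proof.* Place voters $v_1,v_2,v_3$ of weight $\frac13$ at the corners of an equilateral triangle with side length $1$ and center $0$. Every point $p$ satisfies
$$\sum_i\|v_i-p\|\ge\sum_i\big\langle v_i-p,\ v_i/\|v_i\|\big\rangle=\sqrt3 .$$
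Thus, two voters $v,v'$ have $s=\|v-p\|+\|v'-p\|\ge2/\sqrt3$. Since $s>1$, neither is located at $p$. The segment between them contains a point $q$ with $\|v-q\|=\|v-p\|/s$ and $\|v'-q\|=\|v'-p\|/s$. This point $\beta$-beats $p$ for every $\beta>\sqrt3/2$. $\square$

## 3 From Majorities to Means

In this section, we turn a profile without a plurality point into a small configuration of unit vectors. Sections 4 and 5 then rule out such configurations.

### 3.1 Majority Balls

A *majority ball* is a ball $B(c,r)$ with $R(B(c,r))>\frac12$. The voters who defect to a given challenger are those inside an Apollonius sphere, and this lets us remove challengers from the definition.

**Lemma 3.1.** *Let $\beta\in(0,1)$. A point $p$ is a $\beta$-plurality point if and only if $\beta\|p-c\|\le r$ for every majority ball $B(c,r)$.*

*Proof.* Given $q$, let $c=p+(q-p)/(1-\beta^2)$. Expanding both sides shows that for all $v$,
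$$\|v-q\|^2-\beta^2\|v-p\|^2=(1-\beta^2)\big(\|v-c\|^2-\beta^2\|c-p\|^2\big).\tag{1}$$
Hence $q$ $\beta$-beats $p$ if and only if the open ball with center $c$ and radius $\beta\|c-p\|$ has weight more than $\frac12$. As there are finitely many voters, this holds if and only if $B(c,r)$ is a majority ball for some $r<\beta\|c-p\|$. The lemma follows because $q\mapsto c$ is a bijection of $\mathbb R^d$. $\square$

### 3.2 Obstructions

Fix $\kappa\in(0,1)$ and unit vectors $u_1,\dots,u_m$. We say that $A\subseteq[m]$ is *aligned* if some unit vector $z$, called a *witness*, satisfies $\langle z,u_j\rangle>\kappa$ for all $j\in A$. Subsets of aligned sets are aligned. The vectors, together with positive weights $\lambda_1,\dots,\lambda_m$ that sum to $1$, form a *$\kappa$-obstruction* of *size* $m$ if they satisfy two conditions.

**Balance.** We have $\sum_j\lambda_ju_j=0$.

**Majority.** For every probability vector $\nu$ on $[m]$, some aligned set $A$ has $\nu(A)>\frac12$.

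**Lemma 3.2.** *Let $\beta\in(0,1)$. If a profile in $\mathbb R^d$ has no $\beta$-plurality point, then there is a $\sqrt{1-\beta^2}$-obstruction of size at most $d+1$.*

*Proof.* We first find a point that is a weighted mean of centers of majority balls (Step 1). We then check the majority condition for the directions from this point to the centers (Step 2).

**Step 1:** By Lemma 3.1, the sets $B(c,r/\beta)$, where $B(c,r)$ ranges over the majority balls, have no common point. By compactness, this is already true for finitely many majority balls $B_j=B(c_j,r_j)$. The continuous function $p\mapsto\max_j(\beta\|p-c_j\|-r_j)$ is then positive everywhere and tends to infinity with $\|p\|$, so its minimum is positive. We may therefore enlarge the radii slightly and assume that all $r_j>0$.

Let $p$ minimize
$$F(p)=\max_j\frac{\|p-c_j\|^2}{r_j^2},$$
and let $t=\sqrt{F(p)}$. Then $t>1/\beta>1$. For each index $j$ attaining the maximum, let $u_j=(c_j-p)/\|c_j-p\|$.

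The convex hull of these vectors contains $0$. Otherwise, some direction would have positive inner product with all of them, and moving $p$ slightly in that direction would decrease $F$. By Carathéodory's theorem, $0$ is a convex combination, with positive coefficients, of $m\le d+1$ of the vectors. We relabel these as $u_1,\dots,u_m$ and call the coefficients $\lambda_j$. This gives balance. Equivalently, $p$ is the mean of $c_1,\dots,c_m$ with weights proportional to $\lambda_j/r_j$.

**Step 2:** Translate so that $p=0$. Let $j\in[m]$ and $v\in B_j$. Since $r_j=\|c_j\|/t<\|c_j\|$, we have $v\ne0$. Moreover, $\|v-c_j\|^2\le\|c_j\|^2/t^2$ gives
$$2\langle v,c_j\rangle\ge\|v\|^2+(1-t^{-2})\|c_j\|^2\ge2\sqrt{1-t^{-2}}\,\|v\|\,\|c_j\|.$$
Thus $\langle v/\|v\|,u_j\rangle\ge\sqrt{1-t^{-2}}>\sqrt{1-\beta^2}$. It follows that $A(v)=\{j\in[m]:v\in B_j\}$ is aligned for every voter $v$. For each probability vector $\nu$,
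$$\sum_vR(v)\,\nu(A(v))=\sum_{j=1}^m\nu_j\,R(B_j)>\tfrac12,$$
so some voter $v$ has $\nu(A(v))>\frac12$. $\square$

For a non-empty group $A\subseteq[m]$, we write $\lambda(A)=\sum_{j\in A}\lambda_j$ for its weight and
$$\bar u_A=\frac1{\lambda(A)}\sum_{j\in A}\lambda_ju_j$$
for its *mean*. We will use two basic properties of obstructions.

**Lemma 3.3.** *The following statements hold in every $\kappa$-obstruction.*

*(a) If $A$ is non-empty and aligned with witness $z$, then $\langle z,\bar u_A\rangle>\kappa$. In particular, $\kappa<\|\bar u_A\|\le1$.*

*(b) Every pair $\{i,j\}$ of distinct indices is aligned, and $\langle u_i,u_j\rangle>2\kappa^2-1$.*

*Proof.* Claim (a) follows by averaging. For (b), apply the majority condition with $\nu_i=\nu_j=\frac12$. The resulting set contains both indices. Its witness shows that $\|u_i+u_j\|>2\kappa$, and squaring gives the claim. $\square$

## 4 The Optimal Factor in Three and Four Dimensions

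The factor $\beta=\sqrt3/2$ corresponds to $\kappa=\frac12$. A set is now aligned if its vectors make an angle of less than $60^\circ$ with a common direction.

**Theorem 4.1.** *For $d\le4$, every profile in $\mathbb R^d$ has a $\frac{\sqrt3}{2}$-plurality point. Hence $\beta_3^*=\beta_4^*=\frac{\sqrt3}{2}$.*

The geometric part of the proof is the following lemma, which holds for obstructions of any size. We call a partition of $[m]$ into a singleton $\{x\}$ and two non-empty sets $P$ and $Q$ *forbidden* if $P\cup\{x\}$ is aligned and $Q\cup\{j\}$ is aligned for every $j\in P$.

**Lemma 4.2.** *A $\frac12$-obstruction has no forbidden partition.*

*Proof.* Suppose that $\{x\},P,Q$ is forbidden. Both $P$ and $Q$ are aligned, so by Lemma 3.3(a) there are angles $\alpha,\gamma\in(0^\circ,60^\circ]$ with
$$\|\bar u_P\|=\frac1{2\cos\alpha}\qquad\text{and}\qquad\|\bar u_Q\|=\frac1{2\cos\gamma}.$$
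By the same lemma, every witness for $P$ makes an angle of less than $\alpha$ with $\bar u_P$, and every witness for $Q$ makes an angle of less than $\gamma$ with $\bar u_Q$. We bound the three angles between $u_x$, $\bar u_P$, and $\bar u_Q$ in turn.

**Step 1:** A witness for $P\cup\{x\}$ makes an angle of less than $60^\circ$ with $u_x$ and of less than $\alpha$ with $\bar u_P$. Therefore
$$\angle(u_x,\bar u_P)<60^\circ+\alpha.\tag{2}$$

**Step 2:** By Lemma 3.3(b), we have $\langle u_x,u_j\rangle>-\frac12$ for all $j\in Q$, and hence $\langle u_x,\bar u_Q\rangle>-\frac12$. Dividing by $\|\bar u_Q\|$ gives $\cos\angle(u_x,\bar u_Q)>-\cos\gamma$, that is,
$$\angle(u_x,\bar u_Q)<180^\circ-\gamma.\tag{3}$$

**Step 3:** For each $j\in P$, a witness for $Q\cup\{j\}$ shows that $\angle(u_j,\bar u_Q)<60^\circ+\gamma$. Thus $\langle u_j,\bar u_Q\rangle/\|\bar u_Q\|>\cos(60^\circ+\gamma)$. Averaging over $P$ and dividing by $\|\bar u_P\|$, we obtain
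$$\cos\angle(\bar u_P,\bar u_Q)>2\cos\alpha\cos(60^\circ+\gamma).$$
Using the identity $\cos(60^\circ+\delta)-\cos(120^\circ+\delta)=\cos\delta$ with $\delta=\gamma-\alpha$, we compute
$$\begin{aligned}
&2\cos\alpha\cos(60^\circ+\gamma)-\cos(120^\circ+\gamma-\alpha)\\
&\quad=\cos(60^\circ+\gamma+\alpha)+\cos(60^\circ+\gamma-\alpha)-\cos(120^\circ+\gamma-\alpha)\\
&\quad=\cos(60^\circ+\gamma+\alpha)+\cos(\gamma-\alpha)\\
&\quad=2\cos(30^\circ+\gamma)\cos(30^\circ+\alpha).
\end{aligned}$$
The last expression is non-negative because $\alpha,\gamma\le60^\circ$. Since $120^\circ+\gamma-\alpha$ lies between $60^\circ$ and $180^\circ$, it follows that
$$\angle(\bar u_P,\bar u_Q)<120^\circ+\gamma-\alpha.\tag{4}$$

By (2), (3), and (4), the three angles sum to less than $360^\circ$. However, balance says that
$$\lambda_xu_x+\lambda(P)\,\bar u_P+\lambda(Q)\,\bar u_Q=0.$$
These three non-zero vectors are therefore the consecutive sides of a possibly degenerate triangle. The angles between them are its exterior angles, which sum to exactly $360^\circ$. This is a contradiction. $\square$

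It remains to find a forbidden partition. For this, we apply the majority condition to several vectors $\nu$.

*Proof of Theorem 4.1.* By Proposition 2.1 and Lemma 3.2, it suffices to show that there is no $\frac12$-obstruction of size $m\le5$. Suppose there is one. Balance excludes $m=1$. For $m=2$, it forces $u_1=-u_2$, contradicting Lemma 3.3(b). So $m\in\{3,4,5\}$.

**Case 1: Some set of size $m-1$ is aligned.** Let $x$ be the index outside this set, let $P$ consist of one other index, and let $Q$ consist of the rest. Then $P\cup\{x\}$ is aligned by Lemma 3.3(b), and $Q\cup P$ is aligned by assumption. The partition is forbidden, contradicting Lemma 4.2.

If $m\in\{3,4\}$, the majority condition with uniform $\nu$ puts us in Case 1. Only the following case is left.

**Case 2: $m=5$ and all aligned sets have size at most $3$.** Define a graph on $[5]$ in which $\{i,j\}$ is an edge if the other three indices form an aligned set. No vertex $i$ is isolated, because the uniform $\nu$ on $[5]\setminus\{i\}$ yields an aligned triple avoiding $i$.

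We claim that the vertices can be named $x,a,b,y,w$ so that $\{x,a\}$, $\{x,b\}$, and $\{y,w\}$ are edges. Take an inclusion-minimal set of edges that touches every vertex. It is a disjoint union of stars, each with at least two vertices. If there are two stars, they have three and two vertices, and the claim holds.

Otherwise, some vertex $x$ is adjacent to all others. Let $\nu$ give weight $\frac13$ to $x$ and $\frac16$ to each other vertex. A set of at most three vertices with weight more than $\frac12$ must have the form $\{x,a,b\}$. Some such set is aligned, so its complement $\{y,w\}$ is an edge. This proves the claim.

The three edges say that $\{b,y,w\}$, $\{a,y,w\}$, and $\{x,a,b\}$ are aligned. Hence the partition into $\{x\}$, $P=\{a,b\}$, and $Q=\{y,w\}$ is forbidden, again contradicting Lemma 4.2. $\square$

## 5 A Guarantee for Every Dimension

For larger obstructions, we do not know how to find a forbidden partition. We can still split the vectors into two groups and use the proportionality of the mean.

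**Theorem 5.1.** *For every $d$, every profile in $\mathbb R^d$ has a $\sqrt{2/3}$-plurality point.*

The next lemma bounds the distance between the mean of a group and the overall mean, which is $0$, in terms of the group's weight. It is our counterpart of the guarantee of Lederer et al. (2024) for the Squared Kemeny rule, and it has the same dependence on the weight.

**Lemma 5.2.** *In a $\kappa$-obstruction, every group $A$ of weight $\tau\in(0,1)$ satisfies*
$$\|\bar u_A\|^2<\frac{1-\tau}{\tau}\,(1-2\kappa^2).$$

*Proof.* Let $A'=[m]\setminus A$. By balance, $\tau\bar u_A+(1-\tau)\bar u_{A'}=0$. Taking the inner product with $\bar u_A$ gives
$$\|\bar u_A\|^2=-\frac{1-\tau}{\tau}\,\langle\bar u_A,\bar u_{A'}\rangle.$$
The inner product on the right is an average of terms $\langle u_i,u_j\rangle$ with $i\in A$ and $j\in A'$. By Lemma 3.3(b), each of them exceeds $2\kappa^2-1$. $\square$

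*Proof of Theorem 5.1.* If some profile has no $\sqrt{2/3}$-plurality point, then Lemma 3.2 gives a $\kappa$-obstruction with $\kappa^2=\frac13$. The majority condition with $\nu=\lambda$ yields an aligned set $A$ of weight $\tau>\frac12$. By Lemma 3.3(a), we have $\|\bar u_A\|^2>\frac13$, so balance implies $\tau<1$. Lemma 5.2 now gives
$$\frac13<\|\bar u_A\|^2<\frac{1-\tau}{\tau}\cdot\frac13<\frac13,$$
which is impossible. $\square$

This argument needs only two facts about majority balls: any two of them share a voter, and each has weight at least $\frac12$. No better factor follows from these facts alone. To see this, put weight $\frac16$ on each of $\pm e_1,\pm e_2,\pm e_3\in\mathbb R^3$, and take the balls of radius $\sqrt2$ around
$$(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).$$
Each ball contains three voters, and any two balls share one. The average squared distance from a point $p$ to the four centers is $3+\|p\|^2$, so $p$ has distance at least $\sqrt3$ from one of them. Theorem 4.1 gets past this example by making further use of the strictness of majorities.

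## 6 Computation

The proof of Lemma 3.2 does not tell us which majority balls to use. We now show that suitable balls can be found one at a time. In this section, profiles have rational coordinates and weights.

**Theorem 6.1.** *Fix rational numbers $\beta\in[\frac12,\frac{\sqrt3}2]$ and $\varepsilon\in(0,\frac14)$. Given a profile that has a $\beta$-plurality point, one can compute a $(\beta-2\varepsilon)$-plurality point in polynomial time, even when $d$ is part of the input.*

The proof combines Maurey's sampling argument (see Pisier, 1981) with the usual analysis of the perceptron algorithm (Novikoff, 1962).

*Proof.* Let $n$ be the number of voters, let $N=\lceil196/\varepsilon^2\rceil$, and let $\mathcal Q$ be the set of unweighted means of $N$ voters, with repetitions allowed. Then $|\mathcal Q|\le n^N$. Write $\beta'=\beta-\varepsilon$.

**Step 1:** We show that if some $q$ $(\beta-2\varepsilon)$-beats $p$, then some point of $\mathcal Q$ $\beta'$-beats $p$.

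Let $S$ be the set of voters with $\|v-q\|<(\beta-2\varepsilon)\|v-p\|$. Projecting $q$ onto the convex hull of $S$ does not increase its distance to any member of $S$. We may thus assume that $q=\sum_{v\in S}w_vv$ for a probability vector $w$. For $v\in S$, the triangle inequality gives
$$(1-\beta)\|v-p\|<\|q-p\|<(1+\beta)\|v-p\|.$$
Since $(1+\beta)/(1-\beta)<14$, all distances $\|v-p\|$ with $v\in S$ lie in $[\ell,14\ell]$, where $\ell>0$ is the smallest of them.

Let $q'$ be the mean of $N$ independent samples from $w$. Then
$$\mathbb E\,\|q'-q\|^2=\frac1N\sum_{v\in S}w_v\|v-q\|^2\le\frac{196\,\ell^2}{N}\le\varepsilon^2\ell^2.$$
Hence some $q'\in\mathcal Q$ has $\|q'-q\|\le\varepsilon\ell$. This point satisfies $\|v-q'\|<\beta'\|v-p\|$ for all $v\in S$.

**Step 2:** The algorithm finds a smallest majority ball among those centered at voters, and lets $p$ be its center. While some $q\in\mathcal Q$ $\beta'$-beats $p$, it computes $c=p+(q-p)/(1-\beta'^2)$ and replaces $p$ by $p+\varepsilon(c-p)$. By Step 1, the final point is a $(\beta-2\varepsilon)$-plurality point.

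To bound the number of updates, let $p^*$ be a $\beta$-plurality point, and let $\rho$ be the smallest radius of any majority ball. The initial ball has radius at most $2\rho$, so Lemma 3.1 shows that initially $\|p-p^*\|\le2\rho/\beta\le4\rho$. If $\rho=0$, then $p=p^*$ and no update occurs.

Otherwise, consider an update and let $D=\|c-p\|$. By (1), applied with $\beta'$, the ball $B(c,\beta'D)$ is a majority ball. Hence $D\ge\rho$, and Lemma 3.1 gives $\|p^*-c\|\le\beta'D/\beta\le(1-\varepsilon)D$. It follows that
$$\langle p^*-p,\,c-p\rangle=D^2+\langle p^*-c,\,c-p\rangle\ge\varepsilon D^2,$$
and therefore
$$\|p+\varepsilon(c-p)-p^*\|^2\le\|p-p^*\|^2-\varepsilon^2D^2\le\|p-p^*\|^2-\varepsilon^2\rho^2.$$
Thus there are at most $16/\varepsilon^2$ updates. All tests compare squared distances and use rational arithmetic. As the number of updates is constant, all numbers have polynomial length. $\square$

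Together with Theorems 4.1 and 5.1, this gives polynomial-time algorithms for every fixed factor below $\sqrt3/2$ when $d\le4$, and for every fixed factor below $\sqrt{2/3}$ in general. The exponent is large, so we do not expect the algorithm to be practical in this form.

## 7 Conclusions and Future Work

We have used the proportionality of means to find points that are stable against majorities. This determines the optimal factor for three and four issues, and it shows that $0.816<\beta_d^*<0.867$ for all $d\ge2$. In particular, whatever the number of issues, there is a proposal such that no alternative brings every member of a majority 19% closer to their ideal point.

The conjecture of Filtser and Filtser remains open for $d\ge5$. By Lemma 3.2, it would follow from showing that $\frac12$-obstructions do not exist, and the first unresolved size is six. It would also be interesting to attain our factors with a faster algorithm. Finally, one could select several points instead of one, as in proportionally fair clustering (Chen et al., 2019; Micha and Shah, 2020), and ask whether averaging coalitions improves the Euclidean guarantees in that setting.
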